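\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1.1in]{geometry}
\allowdisplaybreaks
\newcommand{\R}{\mathbb R}
\newcommand{\p}{\partial}
\newcommand{\h}{{\rm h}}
\newcommand{\cP}{\mathcal P}
\newcommand{\cH}{\mathcal H}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cY}{\mathcal Y}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\re}{Re}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{rmk}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}
\title[Sharp thresholds for a large Fourier mode]{Sharp stability thresholds for a large Fourier mode in the 3-D classical and anisotropic Navier--Stokes equations}
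\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the 3-D Navier--Stokes equations, with or without vertical viscosity, in an infinite no-slip cylinder, for data of angular frequency $N$ and amplitude $N^\delta$. Liu, Liu and Zhang proved global existence and stability for $\delta<\frac14$. They asked how large $\delta$ can be, and whether $\delta=1$ is possible. We determine the exact range of stability. For their class of $H^{0,1}$ profiles it is $\delta\le\frac12$. For profiles with one radial and two vertical derivatives it is $\delta\le1$. Both results are uniform in the vertical viscosity and need no smallness of the profile. Above these thresholds, for a generic profile and along a sequence of $N$, the solution either blows up or has its vertical derivative amplified by $N^{1-o(1)}$.
\end{abstract}
\maketitle

\section{Introduction}

Let $B_\h$ be the unit disc, $\Omega=B_\h\times\R$ and $0\le\nu\le1$. This paper concerns the system
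\begin{equation}\label{NS}
\left\{\begin{aligned}
&\p_tu+u\cdot\nabla u-\Delta_\nu u+\nabla P=0,\qquad \dive u=0\quad\text{in }\R^+\times\Omega,\\
&u|_{\p\Omega}=0,\qquad u|_{t=0}=u_{\rm in},
\end{aligned}\right.
\end{equation}
where $\Delta_\nu=\Delta_\h+\nu^2\p_z^2$ and $(r,\theta,z)$ are cylindrical coordinates. The case $\nu=1$ is the classical Navier--Stokes system $(NS)$. The case $\nu=0$ is the anisotropic system $(ANS)$ of geophysical fluid dynamics, whose local and small-data theory was developed in \cite{CDGG,If,Pa,PR}.

Known large global solutions rely on special structure. Axisymmetric flows without swirl were treated by Ladyzhenskaya \cite{La} and by Ukhovskii and Yudovich \cite{UY}, and in $\R^3$ with only horizontal viscosity by Miao and Zheng \cite{MZ}. Chemin and Gallagher \cite{CG} used rapid oscillation in one periodic direction. Y.~Liu and P.~Zhang \cite{LZ} discovered that rapid oscillation in $\theta$ also gives global solutions.

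To describe these data, call $c=(c^r,c^\theta,c^z)(r,z)\in\mathbb C^3$ a \emph{profile} if
\begin{equation}\label{div}
\p_r(rc^r)+ic^\theta+r\p_zc^z=0,\qquad c^r|_{r=1}=0 .
\end{equation}
We consider the solenoidal data
\begin{equation}\label{data}
u_{\rm in}=N^\delta[c]_N,\qquad [c]_N=\re\bigl\{(c^re_r+N^{-1}c^\theta e_\theta+c^ze_z)e^{iN\theta}\bigr\}.
\end{equation}
For $\ell,m\in\{0,1,\dots,\infty\}$, let $\cP^{\ell,m}$ be the Hilbert or Fr\'echet space of profiles with $(r\p_r)^i\p_z^jc\in L^2(\Omega)$ for $i\le\ell$ and $j\le m$. If $\ell\ge1$ we also require $c|_{r=1}=0$. Thus $\cP^{0,m}$ consists of the profiles in $H^{0,m}=L^2(B_\h;H^m(\R))$.

The paper \cite{LZ} treats $\delta=0$ in $\R^3$. In the cylinder, N.~Liu, Y.~Liu and P.~Zhang \cite{LLZ} proved global existence for $\delta<\frac14$ and large $N$, with $c\in\cP^{0,1}$ for $(NS)$ and $c\in\cP^{0,4}$ for $(ANS)$. Their stability estimates for the Fourier coefficients imply, in both cases,
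\begin{equation}\label{stab}
\sup_{t>0}\|\p_zu(t)\|_{L^2}=O(N^\delta).
\end{equation}
They posed the problem of finding the largest admissible $\delta$. They singled out $\delta=1$, for which the swirl in \eqref{data} is no longer small.

Write $\nabla_\nu=(\nabla_\h,\nu\p_z)$ and
\[
\|f\|_{X^0}=\|f\|_{L^\infty_tL^2}+\|\nabla_\nu f\|_{L^2_tL^2},\qquad \|f\|_{X^1}=\|f\|_{X^0}+\|\p_zf\|_{X^0}.
\]
A \emph{strong solution} on $[0,T]$ is a weak solution with finite $X^1$ norm on that interval. We denote by $u_k$ the part of $u$ whose cylindrical components have angular frequency $kN$. We denote by $u_L$ the solution of the Stokes system with the same datum as $u$. For the data \eqref{data}, $u_L$ has only the frequency $N$, and $\|u_L\|_{X^1}\le CN^\delta\|c\|_{H^{0,1}}$.

\begin{thm}\label{thm1}
Assume that either
\begin{itemize}
\item[(i)] $c\in\cP^{0,1}$ and $0\le\delta\le\frac12$, or
\item[(ii)] $c\in\cP^{1,2}$ and $0\le\delta\le1$.
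\end{itemize}
Then for $N\ge N_0(c,\delta)$ and every $\nu\in[0,1]$, the system \eqref{NS} with datum \eqref{data} has a unique global strong solution $u\in C([0,\infty);H^{0,1})$. Uniformly in $\nu$, as $N\to\infty$,
\begin{equation}\label{close}
\|u-u_L\|_{X^1}=o(N^\delta)\ \text{ in case (i)},\qquad \|u-u_L\|_{X^1}=O(N^{\delta-1})\ \text{ in case (ii)}.
\end{equation}
In particular \eqref{stab} holds. If $\nu=1$ and $\delta<\frac12$, then with $q=CN^{\delta-\frac12}\|c\|_{H^{0,1}}$ we also have
\begin{equation}\label{modes}
\|u_0\|_{X^1}\le CN^\delta\|c\|_{H^{0,1}}\,q,\qquad \|u_k\|_{X^1}\le CN^\delta\|c\|_{H^{0,1}}\,q^{k-1}\quad(k\ge1).
\end{equation}
\end{thm}

\begin{rmk}
Theorem \ref{thm1} improves \cite{LLZ} in three ways.
\begin{enumerate}
\item For $(NS)$, with the same profiles, the range $\delta<\frac14$ becomes $\delta\le\frac12$. The exponential decay in $k$ extends to all $\delta<\frac12$.
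\item For $(ANS)$ the same range is reached, with one vertical derivative instead of four.
\item The value $\delta=1$ is reached for both systems when $c\in\cP^{1,2}$. The swirl $\re(c^\theta e^{iN\theta})$ may then be arbitrarily large.
\end{enumerate}
\end{rmk}

Both ranges are optimal. Further vertical regularity does not improve the first, and infinite smoothness does not improve the second. For the datum \eqref{data}, put
\[
Z_N(c)=\sup_{0\le t\le1}\|\p_zu(t)\|_{L^2},
\]
with $Z_N(c)=\infty$ if there is no strong solution on $[0,1]$.

\begin{thm}\label{thm2}
Fix $\nu\in[0,1]$ and $1\le m\le\infty$. Assume that either $\ell=0$ and $\delta>\frac12$, or $1\le\ell\le\infty$ and $\delta>1$. Then for all $c$ in a residual subset of $\cP^{\ell,m}$,
\[
\limsup_{N\to\infty}\frac{\log Z_N(c)}{\log N}\ge\delta+1 .
\]
\end{thm}

Consequently, for every $\nu\in[0,1]$, global existence with the bound \eqref{stab} holds
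\begin{itemize}
\item for all $c\in\cP^{0,m}$, $m\ge1$, if and only if $\delta\le\frac12$;
\item for all $c\in\cP^{\ell,m}$, $\ell\ge1$, $m\ge2$, if and only if $\delta\le1$.
\end{itemize}
In particular, the stability theorem of \cite{LLZ} does not extend to $\delta=1$ under its original hypothesis on $c$.

\begin{rmk}
Theorem \ref{thm2} disproves stability. It does not decide whether singularities occur above the thresholds. For $\cP^{\ell,1}$ with $\ell\ge1$, our results only place the threshold between $\frac12$ and $1$. We do not study the decay in $k$, or higher vertical derivatives of the solution, when $\nu=0$.
\end{rmk}

\noindent\textbf{Notations.} We write $\|\cdot\|$ and $(\cdot|\cdot)$ for the norm and inner product of $L^2(\Omega)$, and $\|\cdot\|_1$ and $(\cdot|\cdot)_1$ for those of $H^{0,1}$. The space $L^2_\sigma$ is the $L^2$ closure of the solenoidal test fields, and $L^p_\h L^q_z=L^p(B_\h;L^q(\R))$. The average $\langle f\rangle$ of a vector or tensor field is obtained by averaging its cylindrical components in $\theta$. A field is \emph{$N$-symmetric} if these components are $2\pi/N$-periodic in $\theta$. It is \emph{oscillating} if in addition $\langle f\rangle=0$. Always $N\ge2$, and constants in $\lesssim$ do not depend on $N$ or $\nu$.

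\section{Ideas of the proof}

In this section we state three propositions and deduce the theorems from them. We need the following standard facts, whose proof is recalled in Appendix \ref{appA}.

\begin{lem}\label{basic}
Consider \eqref{NS} with $u_{\rm in}\in L^2_\sigma\cap H^{0,1}$ and a force $f\in L^1_tH^{0,1}$.
\begin{itemize}
\item[(a)] Strong solutions are unique and continuous in $H^{0,1}$. They satisfy the energy identity and
\begin{equation}\label{dz}
\frac d{dt}\|\p_zu\|^2+\|\nabla_\nu\p_zu\|^2\le C\|\nabla_\h u\|^2\|\p_zu\|^4+2\|\p_zf\|\|\p_zu\|.
\end{equation}
\item[(b)] If $\nu>0$, a strong solution exists locally, and it continues as long as $\|\p_zu\|$ is bounded. On open time intervals where $f=0$ it is smooth, with all derivatives in $L^2$.
\item[(c)] Let $u^j$ be unforced strong solutions on $[0,T]$, with $\nu_j\to\nu$ and data converging weakly in $H^{0,1}$. If $\sup_{j,t}\|\p_zu^j(t)\|<\infty$, then $u^j$ converges weakly to a strong solution of the limit problem.
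\end{itemize}
\end{lem}

By uniqueness, $N$-symmetry is preserved, and so is axisymmetry without swirl.

\subsection{Outline of the proof of Theorem \ref{thm1}}
Let $c\in\cP^{1,2}$ and $0\le\mu\le1$. To leading order, the datum $\mu N[c]_N$ is damped by angular diffusion. We therefore set
\begin{equation}\label{defb}
c_s=e^{-s/r^2}\bigl(c^r,\;c^\theta+2isr^{-2}c^r,\;c^z\bigr),\qquad b(t)=\mu N[c_{N^2t}]_N .
\end{equation}
Each $c_s$ satisfies \eqref{div}, so $\dive b=0$. As in \cite{CG}, the decaying oscillation leaves behind a mean flow that need not be small. The main part of $-\langle b\cdot\nabla b\rangle$ is
\begin{equation}\label{deff}
f(t)=\mu^2N^2F(N^2t)\mathbf 1_{t\le1/N},\qquad
F(s)=-\frac12\sum_{a=r,z}\re\Bigl\{\Bigl(\overline{c^r_s}\p_r+\frac ir\overline{c^\theta_s}+\overline{c^z_s}\p_z\Bigr)c^a_s\Bigr\}e_a .
\end{equation}
Let $V$ solve \eqref{NS} with zero datum and force $f$. It is axisymmetric without swirl.

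\begin{prop}\label{propV}
For $N\ge N_0(c)$, $\mu\in[0,1]$ and $\nu\in(0,1]$, the solution $V$ is global and $\|V\|_{X^1}\le C(c)\mu^2$.
\end{prop}

\begin{prop}\label{propS}
For each $K\ge1$ there are $\varepsilon,C>0$ with the following property. Let $\nu\in(0,1]$, and suppose that $V$ is global with $\mu\|c\|_{\cP^{1,2}}+\|V\|_{X^1}\le K$. Let $v_{\rm in}\in L^2_\sigma$ be oscillating, with
\[
R:=\mu\|c\|_{\cP^{1,2}}+\|v_{\rm in}\|_1\le\varepsilon N^{\frac12}.
\]
Then the solution with datum $b(0)+v_{\rm in}$ is global, and $\|u-u_L\|_{X^1}\le CR$.

If moreover $\nu=1$, $c=0$, and $v_{\rm in}$ has only the frequency $N$, then
\[
\|u_0\|_{X^1}\le CR^2N^{-\frac12},\qquad \|u_k\|_{X^1}\le CR\,(CRN^{-\frac12})^{k-1}\quad(k\ge1).
\]
\end{prop}

An oscillation of size $R$ drives a mean flow of size at most $R^2N^{-1/2}$ in $X^1$. Asking this to be small gives the exponent $\frac14$ of \cite{LLZ}. We allow it to be large. We show instead that this mean flow is $O(R/N)$ in weaker norms. Since it is $O(R)$ in $X^1$, the square of a critical norm is then $O(R^2/N)$, which is small.

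\begin{proof}[Proof of Theorem \ref{thm1}]
Let first $\nu>0$, and put $\mu=N^{\delta-1}$. Case (ii) follows from the two propositions with $v_{\rm in}=0$.

For (i), note that smooth compactly supported profiles are dense in $\cP^{0,1}$. Indeed, after mollification in $z$, \eqref{div} shows that $rc^r$, as a function of $\log r$, lies in $H^1_0((-\infty,0);H^2_z)$. Approximate it in this space, approximate $c^z$ in $H^{0,2}$, and define $c^\theta$ by \eqref{div}.

Given a small $\eta>0$, write $c=c'+c''$ with $c'\in\cP^{1,2}$ and $\|c''\|_1\le\eta$. Use $c'$ in \eqref{defb}, and take $v_{\rm in}=N^\delta[c'']_N$. Since $\mu\to0$, Proposition \ref{propV} allows $K=1$ for large $N$. Also $R\le2\eta N^\delta\le\varepsilon N^{1/2}$ for large $N$. Hence $u$ is global, and $\|u-u_L\|_{X^1}\le C\eta N^\delta$ with an absolute constant $C$. This proves \eqref{close}.

To get \eqref{modes}, apply Proposition \ref{propS} with $b=0$ and $v_{\rm in}=u_{\rm in}$. Finally, the case $\nu=0$ follows from Lemma \ref{basic}(c) and weak lower semicontinuity.
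\end{proof}

\subsection{Outline of the proof of Theorem \ref{thm2}}
At the scale $1/N$, the field $M\sin(N\theta)e_z$ is a Kolmogorov flow with Reynolds number of order $M/N$. We exploit its instability for $M\gg N$. A bounded profile allows $M\sim N^\delta$. An $L^2$ profile concentrated on a radial width $1/N$ allows $M\sim N^{\delta+1/2}$. This explains the two thresholds.

\begin{prop}\label{propI}
Let $\ell,m,\delta$ be as in Theorem \ref{thm2}, with $\ell,m$ finite, and let $\eta>0$. There are smooth compactly supported profiles $c_N\to0$ in $\cP^{\ell,m}$ such that $Z_N(c_N)>N^{\delta+1-\eta}$ for all large $N$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm2}]
Let $\mathcal K_{n,\eta}$ be the set of $c\in\cP^{\ell,m}$ such that $Z_N(c)\le N^{\delta+1-\eta}$ for all $N\ge n$. It is invariant under vertical translations. By Lemma \ref{basic}(c), it is closed in $\cP^{\ell,m}$ under weak $H^{0,1}$ convergence of sequences.

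Suppose that it has an interior point $c_*$. Then $c_*+c\in\mathcal K_{n,\eta}$ for all $c\in\cP^{\ell,m}$ that are small in some $\cP^{\ell',m'}$, with finite $\ell'\le\ell$ and $m'\le m$. Applying this to $c(r,z-j)$ and translating back gives $c_*(r,z+j)+c\in\mathcal K_{n,\eta}$. Letting $j\to\infty$ gives $c\in\mathcal K_{n,\eta}$ for all such $c$. This contradicts Proposition \ref{propI}. Hence the union of the $\mathcal K_{n,\eta}$ over $n\in\mathbb N$ and rational $\eta>0$ is meagre.
\end{proof}

\section{Anisotropic inequalities and linear estimates}

\subsection{A critical norm}
We define
\[
|f|_*^2=\int_0^1\sup_{\theta,z}|f|^2\,dr,\qquad \|f\|_S=\bigl\||f|_*\bigr\|_{L^4_t}.
\]
We freely use $\|g\|_{L^2_\h L^\infty_z}^2\lesssim\|g\|\|\p_zg\|$. For $g$ vanishing on $\p\Omega$ we also use
\[
\|g\|\lesssim\|\nabla_\h g\|,\qquad \|g\|_{L^4_\h L^2_z}^2\lesssim\|g\|\|\nabla_\h g\|.
\]
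For such $g$, integration from $r$ to $1$ gives the following radial inequalities, in the manner of Strauss \cite{St}:
\begin{equation}\label{rad}
r\|g(r)\|_{L^2_{\theta,z}}^2\le2\|g\|\|\p_rg\|,\qquad \|g(r)\|_{L^2_{\theta,z}}^2\le2\|g/r\|\|\p_rg\|.
\end{equation}
The first one implies
\begin{equation}\label{prod}
\|fg\|^2\le2|f|_*^2\|g\|\|\p_rg\|,\qquad \|fg\|_{L^2_tL^2}\lesssim\|f\|_S\|g\|_{X^0}.
\end{equation}
The Cartesian components of an oscillating field $v$ have angular frequencies at least $N-1$. Therefore
\begin{equation}\label{hardy}
\|v/r\|\lesssim N^{-1}\|\nabla_\h v\|.
\end{equation}

The next lemma is a variant of the inequalities in \cite[Section 3]{LLZ}.

\begin{lem}
For every axisymmetric $W$,
\begin{equation}\label{ax}
|W|_*^2\lesssim\|W/r\|\|\p_zW\|.
\end{equation}
If $W$ is axisymmetric, $v$ is oscillating, $g$ is $N$-symmetric, and all three vanish on $\p\Omega$, then
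\begin{gather}
\|W\|_S^2\lesssim\|W\|_{X^0}\|\p_zW\|_{X^0},\qquad \|v\|_S^2\lesssim N^{-1}\|v\|_{X^0}\|\p_zv\|_{X^0},\label{S}\\
\|v\otimes g\|_{L^2_tH^{0,1}}\lesssim N^{-\frac12}\|v\|_{X^1}\|g\|_{X^1}.\label{bil}
\end{gather}
\end{lem}

\begin{proof}
We have $\sup_z|W|^2\le2\|W(r)\|_{L^2_z}\|\p_zW(r)\|_{L^2_z}$. This gives \eqref{ax}, and also $|W|_*^2\lesssim\|r^{-1/2}W\|\|r^{-1/2}\p_zW\|$. Integration by parts gives $\|r^{-1/2}W\|^2\le2\|W\|\|\p_rW\|$, and the same for $\p_zW$. The first part of \eqref{S} follows.

A cylindrical component $v^a$ vanishes somewhere in each of its $N$ periods. Thus $\sup_\theta|v^a|^2\le\frac2N\|v^a\|_{L^2_\theta}\|\p_\theta v^a\|_{L^2_\theta}$. Taking the supremum in $z$ and integrating in $r$, we get
\[
|v|_*^2\lesssim N^{-1}\bigl(\|v\|\|\p_zv\|\|\nabla_\h v\|\|\nabla_\h\p_zv\|\bigr)^{\frac12}.
\]
This gives the second part of \eqref{S}.

In \eqref{bil}, the only term not covered by \eqref{prod} and \eqref{S} is $\p_zv\otimes\langle g\rangle$. For this term use $r|\langle g\rangle|^2\lesssim\|g\|_1\|\p_rg\|_1$ and $\|r^{-1/2}\p_zv\|^2\lesssim N^{-1}\|\p_zv\|\|\nabla_\h\p_zv\|$.
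\end{proof}

\subsection{The damped oscillation}
\begin{lem}\label{lemb}
Let $b,f,F$ be given by \eqref{defb} and \eqref{deff}, and put $R_0=\mu\|c\|_{\cP^{1,2}}$. There is $\gamma(t)$ with $\|\gamma\|_{L^2(\R^+)}\lesssim R_0$ such that
\[
\|b\|_{L^\infty_\h H^2_z}\lesssim\gamma,\qquad \|b\cdot\nabla b\|_1\lesssim\gamma^2,\qquad
\bigl|\bigl((\p_t-\Delta_\nu)b\,\big|\,\varphi\bigr)_1\bigr|\lesssim\gamma\|\nabla_\nu\varphi\|_1
\]
for all $\varphi$ vanishing on $\p\Omega$. Moreover $b\in X^1$, $F\in L^1(\R^+;H^{0,1})$, and
\[
\|f+\langle b\cdot\nabla b\rangle\|_{L^1_tL^2}\lesssim R_0^2/N .
\]
\end{lem}

\begin{proof}
Let $k_j$ be the $H^{0,2}$ norm of $(c,r\p_rc)$ on the shell $2^{-j-1}\le r\le2^{-j}$. On this shell the $H^{0,2}$ norm of $(c_s,r\p_rc_s)$ is $O(k_je^{-4^js/2})$. By the one-dimensional Sobolev inequality, $\sup_r\|c_s(r)\|_{H^2_z}\lesssim2^jk_je^{-4^js/2}$ there. Put
\[
\gamma(t)^2=\mu^2N^2\sum_{j\ge0}4^jk_j^2e^{-4^jN^2t}.
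\]
Then $\|\gamma\|_{L^2}\lesssim R_0$, the first estimate holds, and
\begin{equation}\label{slow}
\|\p_rb\|_1+\|\p_zb\|_1+\|b/r\|_1\lesssim\gamma .
\end{equation}
In particular $b\in X^1$.

In $b\cdot\nabla b$, the factor $N$ from $\p_\theta$ cancels the factor $N^{-1}$ in $b^\theta$. Each term is therefore at most $\mu^2N^2$ times a product of $c_s$ with $\p_rc_s$, $\p_zc_s$ or $c_s/r$. This gives the second estimate and the integrability of $F$. The terms of $-\langle b\cdot\nabla b\rangle$ omitted from $\mu^2N^2F(N^2t)$ are its $\theta$-component and the centrifugal term. They carry an extra factor $N^{-1}$. Since also $\int_{1/N}^\infty\gamma^2\lesssim e^{-N}R_0^2$, the last estimate follows.

For the third estimate we may assume that $\varphi$ is oscillating. Integrate the radial and vertical derivatives by parts and use \eqref{slow}. In the remaining term $\p_tb-r^{-2}\p_\theta^2b$, the contributions of order $N^2$ cancel, leaving $\|r(\p_tb-r^{-2}\p_\theta^2b)\|_1\lesssim N\gamma$. Now apply \eqref{hardy} to $\varphi$ and $\p_z\varphi$.
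\end{proof}

\subsection{The mean flow driven by a stress}
\begin{lem}\label{mean}
Let $\nu\in(0,1]$ and let $Q$ be a symmetric axisymmetric tensor. Let $W$ solve the no-slip Stokes system with zero datum and force $-\dive_\h Q=-(\p_1Q_{1j}+\p_2Q_{2j})_{j=1,2,3}$. Put
\[
\Gamma=\|Q\|_{L^2_tH^{0,1}},\qquad \Lambda=\|Q/r\|_{L^1_tH^{0,1}}.
\]
Then $\|W\|_{X^1}\lesssim\Gamma$, $\|W\|_S^2\lesssim\Lambda\Gamma$, and
\begin{equation}\label{weak}
\|W\|_{L^2_tH^{0,1}}+\|W^\theta/r\|_{L^2_tL^2}+\|r^{\frac12}W^r\|_{L^4_tL^\infty_rL^2_z}\lesssim\Lambda .
\end{equation}
\end{lem}

\begin{proof}
By density, assume that $Q$ is smooth and compactly supported in $\{t>0,\ 0<r<1\}$. Then $W$ is smooth. We use the operators
\[
\cH_ag=r^{-a}\int_0^rs^{a-1}g(s)\,ds\quad(a=2,3),\qquad \cH^*g=\int_r^1g(s)\frac{ds}s .
\]
Substituting $s=\sigma r$ and using Minkowski's inequality shows that they are bounded on $L^2(r\,dr)$, and that $|\cH^*g|_*\le2|g|_*$. Also $\p_r\cH_2=\cH_3\p_r$.

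\smallskip\noindent\textbf{Step 1. Unweighted estimates.}
The bound in $X^1$ is the energy estimate. Let $A$ be the self-adjoint operator on $L^2_\sigma$ with Dirichlet form $\|\nabla_\nu\varphi\|^2$. It commutes with $\p_z$. On solenoidal fields the force acts as $A^{1/2}g$, where $\|g\|_1\lesssim\|Q\|_1$. The energy estimate for $A^{-1/2}W$ gives
\begin{equation}\label{unw}
\|A^{-\frac12}W\|_{L^\infty_tH^{0,1}}+\|W\|_{L^2_tH^{0,1}}\lesssim\Lambda .
\end{equation}

\smallskip\noindent\textbf{Step 2. The radial component.}
Since $W^r/r=-\cH_2\p_zW^z$, we have $\|W^r/r\|_{L^2_tL^2}\lesssim\Lambda$.

Fix $t$ and set $\Psi=-W^re_\theta$, so that $\curl\Psi=\p_z(W^re_r+W^ze_z)$. Let $\Phi\in H^1_0$ solve $-\Delta\Phi+\nabla\pi=\curl\Psi$, $\dive\Phi=0$. It is axisymmetric without swirl, so $\|\nabla\Phi\|^2=(\p_zW|\Phi)$. By \eqref{unw}, $\|\nabla\Phi\|\lesssim\Lambda$. The $H^2$ estimate for the stationary Stokes system \cite{Ga} gives $\|\Phi\|_{H^2}\lesssim\|\p_zW\|$. Thus $\zeta=\curl\Phi$ satisfies, for $0<r\le1$,
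\[
r\|\zeta(r)\|_{L^2_z}^2\lesssim\|\zeta\|\|\zeta\|_{H^1}\lesssim\Lambda\|\p_zW\|.
\]
The field $\Psi-\zeta$ is harmonic and equals $-\zeta$ on $\p\Omega$. Hence $\int|\Psi-\zeta|^2dz$ is subharmonic in $B_\h$, and is at most $\|\zeta(1)\|_{L^2_z}^2$. It follows that $r\|W^r(r)\|_{L^2_z}^2\lesssim\Lambda\|\p_zW\|$. With \eqref{unw}, this bounds the last term in \eqref{weak}.

\smallskip\noindent\textbf{Step 3. The swirl.}
The $\theta$-component of the force is $-r^{-2}\p_r(r^2Q^{r\theta})$. So $\Sigma=\cH_3W^\theta$ satisfies
\[
(\p_t-\nu^2\p_z^2)\Sigma-\p_r(W^\theta/r)=-Q^{r\theta}/r,\qquad W^\theta/r=\p_r\Sigma+3\Sigma/r .
\]
Since $W^\theta|_{r=1}=0$ and $\Sigma|_{r=0}=0$,
\[
-\int_0^1\p_r(W^\theta/r)\,\Sigma\,r\,dr=\int_0^1\bigl(|\p_r\Sigma|^2+3r^{-2}\Sigma^2\bigr)r\,dr+2\Sigma(1)^2 .
\]
The energy estimate for $\Sigma$ gives $\|W^\theta/r\|_{L^2_tL^2}\lesssim\Lambda$. This completes \eqref{weak}.

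\smallskip\noindent\textbf{Step 4. The vertical component.}
Let $\omega=\p_zW^r-\p_rW^z$ and $\Theta=\cH_2\int_r^1\omega\,ds$. Since $\int_r^1\omega\,ds=W^z+\cH^*(r\p_zW^r)$, we have $\|\Theta\|\lesssim\|W\|_1$. The radial and vertical components of the force are $-\p_rQ^{rr}-(Q^{rr}-Q^{\theta\theta})/r$ and $-r^{-1}\p_r(rQ^{rz})$. Integrating the vorticity equation in $r$ and applying $\cH_2$, we find
\[
\Bigl(\p_t-\p_r^2-\frac3r\p_r-\nu^2\p_z^2\Bigr)\Theta=-\frac{Q^{rz}}r+\cH_2\p_z\bigl(Q^{rr}-\cH^*(Q^{rr}-Q^{\theta\theta})\bigr)+\beta(t,z)
\]
for some function $\beta$.

Let $\chi(r)$ be a cutoff equal to $1$ for $r\le\frac12$ and to $0$ near $r=1$. Let $\widetilde\Theta$ be $\Theta$ minus its radial mean with respect to $\chi^2r\,dr$. Testing with $\chi^2\widetilde\Theta$ removes $\beta$. The boundary term on the axis is $2\pi\int\widetilde\Theta(0,z)^2dz$ and has the good sign. Hence
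\[
\frac d{dt}\|\chi\widetilde\Theta\|^2+\|\chi\p_r\Theta\|^2\lesssim\|W\|_1^2+\|Q/r\|_1\|\chi\widetilde\Theta\|.
\]
By \eqref{unw}, $\|\chi\p_r\Theta\|_{L^2_tL^2}\lesssim\Lambda$.

Now put $\phi=\cH_2W^z$ and $Y=r\p_r\phi=W^z-2\phi$. For $r\le\frac12$ use $Y/r=\p_r\Theta+\cH_3\p_zW^r$, and for $r\ge\frac12$ use \eqref{unw}. We obtain
\[
\|Y/r\|_{L^2_tL^2}\lesssim\Lambda,\qquad \|\p_zY\|_{L^\infty_tL^2}\lesssim\Gamma .
\]
Fields in $L^2_\sigma$ have zero flux through each cross-section, so $\phi|_{r=1}=0$. Thus $W^z=Y-2\cH^*Y$ and $|W^z|_*\le5|Y|_*$. Applying \eqref{ax} to $W^r$, $W^\theta$ and $Y$ gives $\|W\|_S^2\lesssim\Lambda\Gamma$.
\end{proof}

\section{Proof of Proposition \ref{propV}}

In this section constants may depend on $c$. Write
\[
E=\|\nabla_\nu V\|,\qquad Z=\|\p_zV\|,\qquad D=\|\nabla_\h\p_zV\|,\qquad B=\|F\|_{L^1H^{0,1}}.
\]
The energy identity gives $\|V\|_{X^0}\lesssim B$. It suffices to bound $Z$ uniformly on the interval of existence. Then $V$ is global, and \eqref{dz} with Gronwall's lemma gives $\|V\|_{X^1}\lesssim\|f\|_{L^1_tH^{0,1}}\le B\mu^2$.

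\smallskip\noindent\textbf{Step 1. Short times.}
Let $\mathbb P$ be the projection onto $L^2_\sigma$. Given $\eta>0$, choose a solenoidal $F_\eta\in C_c^\infty(\R^+\times\Omega)$ with $\|\mathbb PF-F_\eta\|_{L^1L^2}\le\eta$. The fields $\varphi(t)=\mu^2\int_0^{N^2t}F_\eta\,ds$ are bounded in every $H^k$, uniformly in $t,N,\mu$. For large $N$, $\|\mathbb Pf-\p_t\varphi\|_{L^1_tL^2}\le\eta$. The energy estimate for $V-\varphi$ on $[0,t]$ gives
\[
\|V-\varphi\|_{X^0}\le Ce^{C_\eta t}(\eta+C_\eta t).
\]
So $\int_0^{2t_0}E^2\le C\eta^2$ for some $t_0=t_0(\eta)\in(0,1]$. By \eqref{dz}, $Z(t)\le B+C\eta^2\sup_{[0,t]}Z^3$ for $t\le2t_0$. Fixing $\eta$ small, we obtain $Z\le2B$ on $[0,2t_0]$. We take $N\ge1/t_0$, so that $V$ is unforced and smooth for $t>t_0$.

\smallskip\noindent\textbf{Step 2. An energy functional.}
Let $G=\p_zV^r/r$, $J=\p_zV^z$ and $\Xi=G-\p_rV^z/r$. The function $\Xi=\omega^\theta/r$ is the classical unknown of \cite{La,UY}, but it satisfies no useful condition on $\p\Omega$. Near the wall we replace it by $G$ and $J$, which vanish there. With $\cL=\p_t+V\cdot\nabla-\p_r^2-\frac3r\p_r-\nu^2\p_z^2$, we have
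\begin{equation}\label{three}
\cL\Xi=0,\qquad \cL G=-r^{-1}\p_r\p_zP,\qquad (\p_t+V\cdot\nabla-\Delta_\nu)J=-\p_z^2P-\p_zV\cdot\nabla V^z.
\end{equation}
Take a smooth nonincreasing $\chi(r)$ equal to $1$ on $[0,\frac14]$, to $\frac12$ on $[\frac13,\frac23]$, and to $0$ on $[\frac34,1]$. Put $h=(1-\chi)r^{-2}$ and
\[
\cE_0=\int_\Omega\chi\Xi^2+(1-\chi)G^2+hJ^2,\qquad \cD=\int_\Omega\chi|\p_r\Xi|^2+(1-\chi)|\p_rG|^2+h|\p_rJ|^2 .
\]

The function $\psi=V^r/r$ vanishes on $\p\Omega$ and solves $(\p_r^2+\frac3r\p_r+\p_z^2)\psi=\p_z\Xi$. Testing with $\psi$ gives $\|\nabla\psi\|\le\|\Xi\|$. Since $G=\p_z\psi$ and $\|\nabla V\|=\|r\Xi\|$, we get
\begin{equation}\label{ell}
\|\nabla V\|+\|\nabla\psi\|+\|G\|+\|\p_rV^z/r\|\lesssim\|\Xi\|,\qquad \|\Xi\|^2\simeq\cE_0+E^2 .
\end{equation}
We also claim that
\begin{equation}\label{coer}
\|\Xi\|+D\lesssim\cD^{\frac12}+E,\qquad \|\Xi\|^2\lesssim\|\nabla V\|\cD^{\frac12}+\|\nabla V\|^2 .
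\end{equation}
On $r\ge\frac13$, Poincar\'e's inequality for $G$ bounds the $L^2$ norms of $\Xi$ and $\nabla_\h\p_zV$ by $C(\cD^{1/2}+E)$. Poincar\'e's inequality on $r\le\frac23$ then bounds $\Xi$ everywhere. Let $\zeta(r)$ equal $1$ for $r\le\frac13$ and $0$ for $r\ge\frac23$. The identity $\|\nabla g\|^2=\|\dive g\|^2+\|\curl g\|^2$, for $g=\zeta\p_iV$ and $i=1,2$, bounds the rest of $D$. The second inequality follows from $\|\zeta\Xi\|^2=-(r\zeta\Xi|\p_r(\zeta\Xi))$.

Next, integration from $r$ to $1$ and \eqref{ell} give
\[
\|V(r)\|_{L^2_z}^2\lesssim\|V\|\bigl(\|\p_r\psi\|+\|\p_rV^z/r\|\bigr)\lesssim\|V\|\|\Xi\|,\qquad \|\p_zV^r(r)\|_{L^2_z}^2\lesssim\|\Xi\|D .
\]
Also $\|\nabla_\h V\|_{L^2_\h L^\infty_z}^2\lesssim ED$ and $\|V^z\|_{L^2_\h L^\infty_z}^2\lesssim\|V\|E$. Therefore
\begin{equation}\label{Y}
I:=\bigl\||V||\nabla_\h V|\bigr\|+\|V^z\p_zV^r\|\quad\text{satisfies}\quad \|V\cdot\nabla V\|^2\lesssim I^2\lesssim\|\Xi\|ED .
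\end{equation}

\smallskip\noindent\textbf{Step 3. The differential inequality.}
Test \eqref{three} with $\chi\Xi$, $(1-\chi)G$ and $hJ$, and add. The axis term has the good sign. The cutoff terms from the first two equations combine into
\[
\frac12\int_\Omega(V^r\chi'+\chi''-\chi'/r)(\Xi^2-G^2)\lesssim(I+E)\|\Xi\|,
\]
because $\Xi^2-G^2=-(\Xi+G)\p_rV^z/r$. This cancellation of $|\p_zV^r|^2$ is what makes the estimate uniform in $\nu$.

Since $|\nabla V^z|\lesssim|\nabla_\h V|$, the cutoff terms from the third equation are $O((I+E)E)$. By \eqref{rad}, its stretching term is bounded by
\[
C\int_\Omega h|\p_zV||\nabla_\h V|^2\lesssim(ZD)^{\frac12}(ED)^{\frac12}E\lesssim\|\Xi\|ED .
\]
The pressure terms add up to
\[
-\int_\Omega h\,\p_zV\cdot\nabla\p_zP=\int_\Omega h'\p_zV^r\,\p_zP=\int_\Omega h'\p_zV^r\bigl(\Delta_\nu V^z-\p_tV^z-V\cdot\nabla V^z\bigr).
\]
Integrate $\Delta_\h$ by parts, and use $\nu Z\le E$ and $\|\p_z^2V^z\|\lesssim D$. This bounds the last integral by $CED+C\|\Xi\|(\|\p_tV\|+I)$. Altogether,
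\[
\frac12\frac d{dt}\cE_0+\cD\lesssim(E+I+\|\p_tV\|)\|\Xi\|+(1+\|\Xi\|)ED .
\]
Testing the equation for $V$ with $\p_tV$ gives $\frac d{dt}E^2+\|\p_tV\|^2\lesssim I^2$. Put $\cE=\cE_0+C_0E^2$ with $C_0$ large. By \eqref{coer}, \eqref{Y} and Young's inequality,
\[
\frac d{dt}\cE+\frac12\cD\le CE^2(1+\cE).
\]
Let $\vartheta=\min(t-t_0,t_0)$. The second part of \eqref{coer} now gives
\[
\frac d{dt}(\vartheta^2\cE)\le CE^2(1+\vartheta^2\cE)+C(E^2+Z^2)\mathbf 1_{t\le2t_0}.
\]
Increasing $N_0$ if necessary, $V$ is smooth at $t_0$, so $\vartheta^2\cE$ vanishes there. Step 1 and Gronwall's lemma give $Z^2\lesssim\cE\le C$ for $t\ge2t_0$. \qed

\section{Proof of Proposition \ref{propS}}

In this section constants depend on $K$, and $\varepsilon\le1$. Write
\[
u=b+w,\qquad w=W+v,\qquad W=\langle u\rangle .
\]
We work on an interval $[0,T]$ on which the solution exists and
\begin{equation}\label{boot}
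\|w-V\|_S\le1 .
\end{equation}
By \eqref{S}, $\|V\|_S\lesssim1$, and hence $\|w\|_S\lesssim1$.

\smallskip\noindent\textbf{Step 1. The estimate in $X^1$.}
We have $w(0)=v_{\rm in}$ and
\[
\p_tw-\Delta_\nu w+u\cdot\nabla w+w\cdot\nabla b+\nabla P=-(\p_t-\Delta_\nu)b-b\cdot\nabla b .
\]
Take the $H^{0,1}$ inner product with $w$, noting that $(u\cdot\nabla w|w)_1=(\p_zu\cdot\nabla w|\p_zw)$. We use $\p_zw^z=-\dive_\h w^\h$, integrate by parts horizontally, and apply \eqref{prod}. This gives
\[
|(\p_zw\cdot\nabla w|\p_zw)|\lesssim\int_\Omega|w||\p_zw||\nabla_\h\p_zw|\lesssim|w|_*\|w\|_1^{\frac12}\|\nabla_\h w\|_1^{\frac32}.
\]
Next, $w\cdot\nabla b=\dive_\h(w^\h\otimes b)+\p_z(w^zb)$ and $\|\nabla w\|+\|w^z\|_{H^{0,2}}\lesssim\|\nabla_\h w\|_1$. So Lemma \ref{lemb} yields
\[
|(\p_zb\cdot\nabla w|\p_zw)|+|(w\cdot\nabla b|w)_1|\lesssim\gamma\|w\|_1\|\nabla_\h w\|_1 .
\]
The same lemma bounds the source terms. Hence
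\[
\frac d{dt}\|w\|_1^2+\|\nabla_\nu w\|_1^2\lesssim(|w|_*^4+\gamma^2)\|w\|_1^2+\gamma^2 .
\]
By Gronwall's lemma and \eqref{S},
\begin{equation}\label{strong}
\|w\|_{X^1}\lesssim R,\qquad \|v\|_S^2\lesssim R^2/N\le\varepsilon^2 .
\end{equation}

\smallskip\noindent\textbf{Step 2. Splitting the mean flow.}
Let $Q=\langle b\otimes v+v\otimes b+v\otimes v\rangle$. Then $W$ solves \eqref{NS} with zero datum and force $-\langle b\cdot\nabla b\rangle-\dive Q$. By \eqref{rad} and \eqref{hardy}, $\sup_r\|v(r)\|_{L^2_\theta H^1_z}\lesssim N^{-1/2}\|\nabla_\h v\|_1$. Since $H^1_z$ is an algebra,
\[
\|Q(r)\|_{H^1_z}\lesssim\bigl(\gamma+N^{-\frac12}\|\nabla_\h v\|_1\bigr)\|v(r)\|_{L^2_\theta H^1_z}.
\]
The first factor is bounded in $L^2_t$. Using \eqref{hardy} again, we get $\Gamma\lesssim R$ and $\Lambda\lesssim R/N$ in the notation of Lemma \ref{mean}. Let $W_1$ be the Stokes solution in that lemma. Then $\|W_1\|_S^2\lesssim\varepsilon^2$.

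Put $U=V+W_1$ and $W_2=W-U$. Then $W_2(0)=0$ and
\[
\p_tW_2-\Delta_\nu W_2+W\cdot\nabla W_2+W_2\cdot\nabla U+\nabla\pi=g-W_1\cdot\nabla U-V\cdot\nabla W_1,
\]
where $g=-f-\langle b\cdot\nabla b\rangle-\p_z(Qe_z)$. By Lemma \ref{lemb} and the bound on $\Lambda$, $\|g\|_{L^1_tL^2}\lesssim R/N$. We estimate this equation only in $L^2$, so the vertical derivative in $g$ causes no loss.

\smallskip\noindent\textbf{Step 3. The estimate of $W_2$.}
For axisymmetric fields $X,Y,\varphi$ vanishing on $\p\Omega$, with $\dive X=0$,
\begin{equation}\label{tri}
(X\cdot\nabla Y|\varphi)=\int_\Omega\Bigl(-X^rY\cdot\p_r\varphi+\p_z(X^zY)\cdot\varphi+\frac{X^\theta}r(Y^r\varphi^\theta-Y^\theta\varphi^r)\Bigr).
\end{equation}
Apply this with $(X,Y)=(W_1,U)$ and with $(X,Y)=(V,W_1)$. We obtain
\begin{align*}
|(W_1\cdot\nabla U+V\cdot\nabla W_1|\varphi)|\lesssim{}&\bigl(\|W_1^rU\|+\|V^rW_1\|\bigr)\|\nabla_\h\varphi\|\\
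&+\bigl(\|\p_zW_1\|+\|W_1^\theta/r\|\bigr)\bigl\|(|V|+|W_1|)\varphi\bigr\|\\
&+\|W_1\|_{L^2_\h L^\infty_z}\|\p_zV\|_{L^4_\h L^2_z}\|\varphi\|_{L^4_\h L^2_z}.
\end{align*}
Here $\|W_1^rU\|\lesssim\|r^{1/2}W_1^r\|_{L^\infty_rL^2_z}|U|_*$. The identity $V^r=-r\cH_2\p_zV^z$ gives $\|V^r\|_{L^\infty_rL^2_z}\lesssim\|\p_zV\|\lesssim1$, so $\|V^rW_1\|\lesssim\|W_1\|_1$. By \eqref{weak} and \eqref{prod}, the time integral of the right side is at most $C(R/N)\|\varphi\|_{X^0}$.

We also have $|\p_zW_2^z|+|W_2^\theta/r|\lesssim|\nabla_\h W_2|$. Hence \eqref{tri} gives
\[
|(W_2\cdot\nabla U|W_2)|\lesssim|U|_*\|W_2\|^{\frac12}\|\nabla_\h W_2\|^{\frac32}+\|\p_zU\|_{L^4_\h L^2_z}\|W_2\|\|\nabla_\h W_2\|.
\]
In the last term we used $\|W_2^z\|_{L^2_\h L^\infty_z}^2\lesssim\|W_2\|\|\nabla_\h W_2\|$. The coefficients satisfy
\[
\int_0^T\bigl(|U|_*^4+\|\p_zU\|_{L^4_\h L^2_z}^2\bigr)dt\lesssim1+\|\p_zW_1\|_{L^2_tL^2}\|\nabla_\h\p_zW_1\|_{L^2_tL^2}\lesssim1+\Lambda\Gamma\lesssim1 .
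\]
Gronwall's lemma now gives $\|W_2\|_{X^0}\lesssim R/N$. On the other hand, $W_2=W-V-W_1$ gives $\|\p_zW_2\|_{X^0}\lesssim R+1$. By \eqref{S}, $\|W_2\|_S^2\lesssim R(R+1)/N\lesssim\varepsilon$.

Since $w-V=v+W_1+W_2$, we have proved $\|w-V\|_S^2\lesssim\varepsilon$. For small $\varepsilon$ this improves \eqref{boot}. By continuity and Lemma \ref{basic}(b), $u$ is global and \eqref{strong} holds on $\R^+$. The linear energy estimate and Lemma \ref{lemb} give $\|u_L-b\|_{X^1}\lesssim R$. Therefore $\|u-u_L\|_{X^1}\lesssim R$.

\smallskip\noindent\textbf{Step 4. Decay in $k$.}
Let $\nu=1$ and $b=0$, and let $v_{\rm in}$ have frequency $N$. The mean $u_0=W$ has force $-\dive\langle v\otimes v\rangle$, and $\|W\|_S\lesssim1$. The argument of Step 1 and \eqref{bil} give $\|u_0\|_{X^1}\lesssim N^{-1/2}R^2$.

Put $u_{\ge k}=\sum_{j\ge k}u_j$ and $y_k=\|u_{\ge k}\|_{X^1}$. At frequencies at least $kN$, the tensor $u\otimes u$ agrees with
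\[
u_{\ge k}\otimes u+\sum_{j=0}^{k-1}u_j\otimes u_{\ge k-j}.
\]
For $k\ge2$, the Stokes energy estimate and \eqref{bil} therefore give
\[
y_k\le CN^{-\frac12}\Bigl(Ry_k+\sum_{j=1}^{k-1}y_jy_{k-j}\Bigr).
\]
The first term is absorbed when $\varepsilon$ is small. Comparison with the recursion for the Catalan numbers yields $y_k\le y_1(CN^{-1/2}y_1)^{k-1}$. Since $y_1\lesssim R$, the proof is complete. \qed

\section{Proof of Proposition \ref{propI}}

We follow Grenier's method of high-order approximate solutions \cite{Gr}. Let $\xi=1/\sqrt3$. On $2\pi$-periodic functions of $y$, consider the Rayleigh operator
\[
\cR=-i\xi\sin y\,\bigl(1-(\xi^2-\p_y^2)^{-1}\bigr).
\]

\begin{lem}\label{ray}
There is $\lambda>\frac14$ such that $\|e^{\tau\cR}\|_{H^s\to H^s}\le C_{s,\lambda'}e^{\lambda'\tau}$ for all $s\in\mathbb N$, $\lambda'>\lambda$ and $\tau\ge0$. For one choice of sign, the function $\phi(\tau)=(\xi^2-\p_y^2)^{-1}e^{\tau\cR}e^{\pm iy}$ satisfies $\|\phi(\tau)\|_{L^2}\gtrsim e^{\lambda\tau}$.
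\end{lem}

The proof is in Appendix \ref{appB}. Since $2\lambda$ exceeds the maximal strain rate $\frac12$ of the flow $\sin y$, the unstable wave needs no nonlinear correction. Dominant eigenvalues are used in a related way in \cite{VF}.

Fix a small $\kappa\in(0,\frac12)$, and set
\[
\epsilon=N^{-\kappa},\qquad M=N/\epsilon,\qquad d=\begin{cases}(\epsilon N)^{-1},&\ell=0,\\ \epsilon,&\ell\ge1.\end{cases}
\]
Then $d\le\epsilon$ and $(Nd)^{-1}\le\epsilon$. Define the length $L$ by
\[
\cA:=M(dL)^{\frac12}=\epsilon^{\ell+1}N^\delta .
\]
Thus $L=\epsilon^5N^{2\delta-1}$ if $\ell=0$, and $L=\epsilon^{2\ell+3}N^{2\delta-2}$ if $\ell\ge1$. The assumption on $\delta$ lets us choose $\kappa$ so that
\begin{equation}\label{par}
L\ge\epsilon^{-2},\qquad (\ell+2)\kappa<\eta .
\end{equation}
Put $y=N\theta$ and $\tau=2MNt$. We work for $0\le\tau\le\tau_*=K\log N$, that is, for $t\le T=\tau_*/(2MN)$. The constant $K$ is fixed in Step 3.

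Write $a\preceq a'$ if $a\le N^{o(1)}a'$. Write $f=\cO(a)$ if $f$ and each of its iterated derivatives by $\p_\tau,d\p_r,\p_y,L\p_z$ are $\preceq a$ in absolute value. Call a force \emph{negligible} if its projection onto $L^2_\sigma$ has $L^1(0,T;L^2)$ norm at most $C\epsilon^2\cA e^{-\tau_*}$. This threshold is a fixed power of $N$.

\smallskip\noindent\textbf{Step 1. The background flow.}
Fix $g\in C_c^\infty(-2,2)$ with $0\le g\le1$ and $g=1$ on $[-1,1]$. Let
\[
h_0(r)=g\Bigl(\frac{r-1/2}d\Bigr),\qquad \cD_N=\p_r^2+\frac1r\p_r-\frac{N^2}{r^2},\qquad h=\sum_{j=0}^J\frac{t^j}{j!}\cD_N^jh_0 .
\]
Then $h=h_0+\cO(\epsilon)$ and $(\p_t-\cD_N)h=\cO(N^2\epsilon^J)$. Define the solenoidal field
\[
U_0=Mh\Bigl(g(z/L)\sin y\;e_z+\frac r{NL}g'(z/L)\cos y\;e_\theta\Bigr).
\]
Let $\mathcal N(U)=(\p_t-\Delta_\nu)U+U\cdot\nabla U$. For large $J$, $\mathcal N(U_0)$ is a negligible force plus a force $F_0$ supported in $L\le|z|\le2L$, with $|(L\p_z)^jF_0|\preceq M^2/L$ for all $j$.

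We claim that there is a solenoidal $\sigma$, supported in $L\le|z|\le2L$ and vanishing on $\p\Omega$ and at $t=0$, such that
\begin{equation}\label{sigma}
\mathcal N(U_0+\sigma)\text{ is negligible},\qquad \sup_{t,z}\|\nabla\sigma\|_{L^2(B_\h)}^2\preceq\epsilon^2MN .
\end{equation}
We construct it on each cross-section separately. On $(0,T)\times B_\h$, use the norms
\[
\|f\|_\cF=T^{\frac12}\|f\|_{L^2_tL^2},\qquad \|f\|_\cY=T^{\frac12}\bigl(\|\p_tf\|_{L^2_tL^2}+\|f\|_{L^2_tH^2}\bigr).
\]
Elements of $\cY$ vanish at $t=0$ and on $\p B_\h$. Interpolation and Agmon's inequality give
\[
\|f\|_{L^\infty_tL^2}+T^{\frac12}\|f\|_{L^\infty_tH^1}+\|f\|_{L^2_tL^\infty}\lesssim\|f\|_\cY .
\]
Therefore
\begin{equation}\label{FY}
\|f\|_\cF\lesssim T\|f\|_\cY,\qquad \|\nabla_\h f\|_\cF\lesssim\|f\|_\cY,\qquad \|ff'\|_\cF+\|f\nabla_\h f'\|_\cF\lesssim\|f\|_\cY\|f'\|_\cY .
\end{equation}
Say that a smooth function of $z$, with values in $\cF$ or $\cY$ and support in $L\le|z|\le2L$, has \emph{size} $a$ if $\sup_z\|(L\p_z)^jf\|\preceq a$ in that space for all $j$. Then $F_0$ has size $\rho:=(\epsilon L)^{-1}$, and $\rho\le\epsilon$ by \eqref{par}.

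Suppose that the current corrector $\sigma$ has size $\rho$ in $\cY$. Suppose also that the current residual, up to negligible forces, is a force $F$ of size $a\le\rho$ in $\cF$. With zero initial and boundary values, solve on $B_\h$
\begin{align*}
(\p_t-\Delta_\h)s^\h+\nabla_\h p&=-F^\h,&\dive_\h s^\h&=0,\\
(\p_t-\Delta_\h)s^z+\beta(t,z)&=-F^z-s^\h\cdot\nabla_\h U_0^z,&\int_{B_\h}s^z\,dx_\h&=0 .
\end{align*}
Here $p$ has zero mean on $B_\h$. The second problem is generated by the Dirichlet form on mean-zero functions, with Lagrange multiplier $\beta$. Both problems have maximal $L^2$ regularity, with constants independent of $T$. Since $T|\nabla_\h U_0^z|\preceq1$, the field $s$ has size $a$ in $\cY$, and $p$ has size $a$ in $\cF$.

Let $\mathcal B$ be Bogovskii's right inverse of $\dive_\h$. On mean-zero functions it is bounded from $L^2$ to $H^1_0$ and from $H^1_0$ to $H^2_0$ \cite[Section III.3]{Ga}. Add to $\sigma$ the solenoidal field
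\[
s'=(s^\h-\mathcal B\p_zs^z,\;s^z).
\]
The term $\mathcal B\p_zs^z$ has size $a/L$ in $\cY$. The field $\beta e_z$ is a gradient. Modulo gradients, the new residual is
\begin{align*}
&\p_zp\,e_z-\nu^2\p_z^2s'-(\p_t-\Delta_\h)\mathcal B\p_zs^z-(\mathcal B\p_zs^z\cdot\nabla_\h U_0^z)e_z\\
&\quad+U_0\cdot\nabla s'+s'\cdot\nabla U_0^\h+s^z\p_zU_0^z\,e_z+\sigma\cdot\nabla s'+s'\cdot\nabla\sigma+s'\cdot\nabla s' .
\end{align*}
We have $|U_0^z|\preceq M$, $|U_0^\h|\preceq\rho$ and $|\nabla U_0^\h|+|\p_zU_0^z|\preceq M/L$, and the same bounds after applying $(L\p_z)^j$. By \eqref{FY}, the new residual has size $a\rho$. Finitely many repetitions prove \eqref{sigma}.

Put $U=U_0+\sigma$. For $|z|\le L$ we have exactly $U=Mh\sin y\,e_z$.

\smallskip\noindent\textbf{Step 2. The growing wave.}
Let $k=2N\xi$. For functions $Y^r,Y^\theta,\Pi$ of $(\tau,r,y,z)$ supported in $|r-\frac12|\le d$, $|z|\le L$, set
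\[
\Psi=\re\Bigl\{\frac{e^{ikz}}{ik}(Y^re_r+Y^\theta e_\theta)\Bigr\},\qquad w=\p_z\Psi-(\dive_\h\Psi)e_z,\qquad \pi=M\re(\Pi e^{ikz}).
\]
Then $\dive w=0$. On this support $h=1+\cO(\epsilon)$ and $1/r=2+\cO(\epsilon)$. In cylindrical components we therefore have
\[
\frac1{2MN}\bigl((\p_t-\Delta_\nu)w+U\cdot\nabla w+w\cdot\nabla U+\nabla\pi\bigr)=\re\bigl\{e^{ikz}(\cL_0+\cL_1)(Y,\Pi)\bigr\}.
\]
Here $\cL_1$ is a differential operator in $\p_\tau,d\p_r,\p_y,L\p_z$ with coefficients $\cO(\epsilon)$. It contains the viscous terms, since $N/M=\epsilon$. With $\mathcal T=\p_\tau+i\xi\sin y$, the main part is
\[
\cL_0(Y,\Pi)=\Bigl(\mathcal TY^r,\;\;\mathcal TY^\theta+\p_y\Pi,\;\;\frac i\xi\mathcal T\p_yY^\theta+\cos y\,Y^\theta+i\xi\Pi\Bigr).
\]
In the system $\cL_0(Y,\Pi)=F$, the variables $r,z$ are parameters. The third equation determines $\Pi$. The second then becomes
\[
(\p_\tau-\cR)(\xi^2-\p_y^2)Y^\theta=\xi^2F^\theta+i\xi\p_yF^z .
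\]
By Lemma \ref{ray} and $\tau\le K\log N$, a source $F=\cO(\epsilon^je^{\lambda\tau})$ with $Y|_{\tau=0}=0$ gives a solution $(Y,\Pi)=\cO(\epsilon^je^{\lambda\tau})$.

Start from the homogeneous solution $(Y_0,\Pi_0)$ with
\[
Y_0^r=0,\qquad Y_0^\theta=g\Bigl(\frac{2r-1}d\Bigr)g\Bigl(\frac{2z}L\Bigr)\phi(\tau,y).
\]
Solve $\cL_0(Y_{j+1},\Pi_{j+1})=-\cL_1(Y_j,\Pi_j)$ with $Y_{j+1}|_{\tau=0}=0$. Then $(Y_j,\Pi_j)=\cO(\epsilon^je^{\lambda\tau})$. Summing sufficiently many terms, we obtain $w$ such that $Mw$ solves the system linearized at $U$ up to a negligible force. Moreover
\begin{equation}\label{wave}
N|\Psi|+|w|+N^{-1}|\nabla w|\preceq e^{\lambda\tau},\qquad \|w^\theta\|\gtrsim(dL)^{\frac12}e^{\lambda\tau}.
\end{equation}
The lower bound uses Lemma \ref{ray} and $\|\re(e^{ikz}Y_0^\theta)\|^2=(\frac12+o(1))\|Y_0^\theta\|^2$, which holds because $kL\to\infty$.

\smallskip\noindent\textbf{Step 3. Conclusion.}
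Let $a=\epsilon e^{-\lambda\tau_*}=\epsilon N^{-\lambda K}$ and $u_{\rm app}=U+aMw$. At $t=0$ this field is smooth, solenoidal, compactly supported away from the axis, and has only the frequency $N$. So it equals $N^\delta[c_N]_N$ for a profile $c_N$. The contribution of $U$ to $c_N$ is
\[
N^{-\delta}Mh_0\bigl(0,\;rL^{-1}g'(z/L),\;-ig(z/L)\bigr).
\]
Its $\cP^{\ell,m}$ norm is $O(N^{-\delta}d^{-\ell}\cA)=O(\epsilon)$. The contribution of $aMw$ has norm at most $aN^C$, with $C$ independent of $K$, because $w(0)$ involves only $Y_0$. We fix $K$ so large that $c_N\to0$.

Suppose that this datum has a strong solution $u$ on $[0,1]$, since otherwise $Z_N(c_N)=\infty$. Put $e=u-u_{\rm app}$. By \eqref{wave}, $\nabla(U_0+aMw)$ is $o(MN)$ apart from the single off-diagonal entry $r^{-1}\p_\theta U_0^z$. That entry is at most $(2+o(1))MN$ in absolute value. Since $|e^\theta e^z|\le\frac12|e|^2$,
\[
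\bigl|\bigl(e\cdot\nabla(U_0+aMw)\,\big|\,e\bigr)\bigr|\le(1+o(1))MN\|e\|^2 .
\]
Ladyzhenskaya's inequality on each cross-section and \eqref{sigma} give
\[
|(e\cdot\nabla\sigma|e)|\le\|\nabla_\h e\|^2+o(MN)\|e\|^2 .
\]
Up to a negligible force, $\mathcal N(u_{\rm app})=a^2M^2w\cdot\nabla w$. The $L^2$ norm of this term is $\preceq MN\cA a^2e^{2\lambda\tau}$. As $e(0)=0$ and $2\lambda>\frac12$, the energy estimate yields
\[
\|e(T)\|\preceq\epsilon^2\cA+\cA a^2\int_0^{\tau_*}e^{(\frac12+o(1))(\tau_*-\tau)}e^{2\lambda\tau}\,d\tau\preceq\epsilon^2\cA .
\]
By \eqref{wave}, $aM\|w^\theta(T)\|\gtrsim\epsilon\cA$, which is much larger. On the support of $w$ we have $u^\theta=aMw^\theta+e^\theta$ and $w^\theta=\p_z\Psi^\theta$. Thus at time $T$,
\[
\|\p_zu\|\,\|\Psi\|\ge|(u^\theta|w^\theta)|\ge\bigl(aM\|w^\theta\|-\|e\|\bigr)\|w^\theta\|.
\]
Using \eqref{wave} again, we conclude that
\[
\|\p_zu(T)\|\ge N^{1-o(1)}\epsilon\cA=N^{\delta+1-(\ell+2)\kappa-o(1)}.
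\]
Since $T\to0$, the proposition follows from \eqref{par}. \qed

\appendix
\section{Proof of Lemma \ref{basic}}\label{appA}

The $X^1$ norm controls the norm of $L^4_tL^4_\h H^1_z$, so $u\otimes u\in L^2_tH^{0,1}$. Hence $u\cdot\nabla u=\dive_\h(u^\h\otimes u)+\p_z(u^zu)$ can be tested against solenoidal fields in $X^0$ that vanish on $\p\Omega$, even when $\nu=0$. This justifies the $L^2$ energy identities for solutions and for differences. For such a field $e$,
\[
|(e\cdot\nabla u|e)|\lesssim\bigl(\|\nabla_\h u\|_{L^2_\h L^\infty_z}+\|\p_zu\|_{L^4_\h L^2_z}\bigr)\|e\|\|\nabla_\h e\|,
\]
which gives uniqueness.

Apply the identity for differences to $u$ and its vertical translates, and pass to the limit in the difference quotients. We get
\[
\frac12\frac d{dt}\|\p_zu\|^2+\|\nabla_\nu\p_zu\|^2=-(\p_zu\cdot\nabla u|\p_zu)+(\p_zf|\p_zu).
\]
Together with weak continuity, this proves continuity in $H^{0,1}$. Since $\p_zu^z=-\dive_\h u^\h$, the trilinear term is bounded by
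\[
C\int_\Omega|\nabla_\h u||\p_zu|^2\lesssim\|\nabla_\h u\|^{\frac12}\|\p_zu\|\|\nabla_\h\p_zu\|^{\frac32}.
\]
This proves \eqref{dz} and (a).

For $\nu>0$, the Stokes energy estimate gives a local solution by contraction in $L^4_tL^4_\h H^1_z$. If $\|\p_zu\|$ stays bounded up to a finite time $T$, then $u\in X^1$ on $[0,T)$ by \eqref{dz}. The Stokes estimate then gives a limit in $H^{0,1}$ at $T$, so $u$ continues. The inequality
\[
\|u\cdot\nabla u\|\lesssim\|u\|_{L^4_\h H^1_z}\|\nabla u\|^{\frac12}\|u\|_{H^2}^{\frac12}
\]
propagates $H^1$ regularity from almost every time. Smoothness follows from the classical theory \cite{He}. This proves (b).

In (c), the sequence is bounded in $X^1$ by \eqref{dz}, hence in $L^2(0,T;H^1)$. The usual compactness argument for weak solutions gives strong convergence in $L^2_{\rm loc}$ along a subsequence. The limit is a weak solution in $X^1$. It is unique by (a), so the whole sequence converges. \qed

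\section{Proof of Lemma \ref{ray}}\label{appB}

We use the continued fractions of Meshalkin and Sinai \cite{MS}; see \cite{FSV} for the inviscid case. In Fourier variables,
\[
(\cR\omega)_n=\frac\xi2(\rho_{n+1}\omega_{n+1}-\rho_{n-1}\omega_{n-1}),\qquad \rho_n=1-\frac1{n^2+1/3}.
\]
Here $\rho_0=-2$, $\rho_1=\frac14$, and $0<\rho_n<1$ for $n\ne0$. For $x>0$ and $n\ge1$, let $t_n(x)$ be the positive continued fraction defined by $t_n=1/(x/\rho_n+t_{n+1})$. It is continuous in $x$, and
\[
0<t_n<1/x,\qquad t_nt_{n+1}\le(1+x^2)^{-1}.
\]
Set $d_0=1$, $d_n=-t_nd_{n-1}$ and $d_{-n}=(-1)^nd_n$ for $n\ge1$. Then $\omega_n=d_n/\rho_n$ decays exponentially and satisfies $(\cR\omega)_n=\frac12x\xi\,\omega_n$ for $n\neq0$. The equation at $n=0$ reads $t_1=x/4$, that is,
\[
4/x-4x=t_2(x).
\]
At $x=\sqrt3/2$ the left side equals $1/x>t_2(x)$. At $x=1$ it equals $0<t_2(x)$. So there is a root $x>\sqrt3/2$, and $\cR$ has the eigenvalue $x\xi/2>\frac14$.

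On each $H^s$, the bounded operator $\cR$ is a compact perturbation of multiplication by $-i\xi\sin y$. Its spectrum in the open right half-plane therefore consists of isolated eigenvalues. The eigenvalue equation shows that the corresponding eigenfunctions of $\cR$ and $\cR^*$ are smooth. In particular these eigenvalues do not depend on $s$. Let $\lambda_0$ be one with maximal real part, and put $\lambda=\re\lambda_0>\frac14$. The spectral radius formula gives the upper bound.

Let $\cR^*\psi=\overline{\lambda_0}\psi$ with $\psi\ne0$. Then $\overline{\lambda_0}\psi_n=\frac\xi2\rho_n(\psi_{n-1}-\psi_{n+1})$. If $\psi_1=\psi_{-1}=0$, this recurrence forces $\psi=0$. Choose the sign for which $\psi_{\pm1}\ne0$. Then
\[
\bigl|\bigl(\phi(\tau)\,\big|\,(\xi^2-\p_y^2)\psi\bigr)_{L^2(0,2\pi)}\bigr|=2\pi|\psi_{\pm1}|\,e^{\lambda\tau},
\]
which gives the lower bound. \qed

\begin{thebibliography}{99}
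\bibitem{CDGG} J.-Y. Chemin, B. Desjardins, I. Gallagher and E. Grenier, Fluids with anisotropic viscosity, \emph{M2AN Math. Model. Numer. Anal.} \textbf{34} (2000).
\bibitem{CG} J.-Y. Chemin and I. Gallagher, On the global wellposedness of the 3-D Navier--Stokes equations with large initial data, \emph{Ann. Sci. \'Ec. Norm. Sup\'er.} \textbf{39} (2006).
\bibitem{FSV} S. Friedlander, W. Strauss and M. Vishik, Nonlinear instability in an ideal fluid, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} \textbf{14} (1997).
\bibitem{Ga} G. P. Galdi, \emph{An Introduction to the Mathematical Theory of the Navier--Stokes Equations. Steady-State Problems}, 2nd ed., Springer, 2011.
\bibitem{Gr} E. Grenier, On the nonlinear instability of Euler and Prandtl equations, \emph{Comm. Pure Appl. Math.} \textbf{53} (2000).
\bibitem{He} J. G. Heywood, The Navier--Stokes equations: on the existence, regularity and decay of solutions, \emph{Indiana Univ. Math. J.} \textbf{29} (1980).
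\bibitem{If} D. Iftimie, A uniqueness result for the Navier--Stokes equations with vanishing vertical viscosity, \emph{SIAM J. Math. Anal.} \textbf{33} (2002).
\bibitem{La} O. A. Ladyzhenskaya, Unique global solvability of the three-dimensional Cauchy problem for the Navier--Stokes equations in the presence of axial symmetry, \emph{Zap. Nauchn. Sem. LOMI} \textbf{7} (1968).
\bibitem{LLZ} N. Liu, Y. Liu and P. Zhang, Global stability of large Fourier mode for 3-D anisotropic Navier--Stokes equations in cylindrical domain, arXiv:2406.05329.
\bibitem{LZ} Y. Liu and P. Zhang, On the global stability of large Fourier mode for 3-D Navier--Stokes equations, \emph{Adv. Math.} (2024); arXiv:2305.05272.
\bibitem{MS} L. D. Meshalkin and Ya. G. Sinai, Investigation of the stability of a stationary solution of a system of equations for the plane movement of an incompressible viscous liquid, \emph{J. Appl. Math. Mech.} \textbf{25} (1961).
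\bibitem{MZ} C. Miao and X. Zheng, On the global well-posedness for the Boussinesq system with horizontal dissipation, \emph{Comm. Math. Phys.} \textbf{321} (2013); arXiv:1203.1372.
\bibitem{Pa} M. Paicu, \'Equation anisotrope de Navier--Stokes dans des espaces critiques, \emph{Rev. Mat. Iberoam.} \textbf{21} (2005).
\bibitem{PR} M. Paicu and G. Raugel, Anisotropic Navier--Stokes equations in a bounded cylindrical domain, in \emph{Partial Differential Equations and Fluid Mechanics}, London Math. Soc. Lecture Note Ser. \textbf{364}, 2009.
\bibitem{St} W. A. Strauss, Existence of solitary waves in higher dimensions, \emph{Comm. Math. Phys.} \textbf{55} (1977).
\bibitem{UY} M. R. Ukhovskii and V. I. Yudovich, Axially symmetric flows of ideal and viscous fluids filling the whole space, \emph{J. Appl. Math. Mech.} \textbf{32} (1968).
\bibitem{VF} M. Vishik and S. Friedlander, Nonlinear instability in two dimensional ideal fluids: the case of a dominant eigenvalue, \emph{Comm. Math. Phys.} \textbf{243} (2003).
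\end{thebibliography}
\end{document}
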